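\documentclass[a4paper]{amsart}

\usepackage{enumerate}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}

\newcommand{\R}{{\mathbb R}}
\newcommand{\rn}{{\mathbb R^n}}
\newcommand{\cH}{{\mathcal H}^{n-1}}
\newcommand{\cW}{{\mathcal W}}
\newcommand{\ms}{m_{\rm sing}}
\newcommand{\VP}{V^{1,\Phi}_{\rm d}(\R^n)}
\newcommand{\PK}{\Phi_{\bullet K\bullet}}
\newcommand{\wl}{\underline w}
\newcommand{\wu}{\overline w}
\newcommand{\res}{\,\llcorner\,}
\DeclareMathOperator*{\esssup}{ess\,sup}
\DeclareMathOperator*{\essinf}{ess\,inf}
\DeclareMathOperator{\bary}{bar}
\DeclareMathOperator{\diag}{diag}

\allowdisplaybreaks
\numberwithin{equation}{section}

\begin{document}

\title{Extremal functions, barycenters, and rigidity in anisotropic symmetrization}
\author{Claude}
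\date{Autonomous unpublished manuscript}

\begin{abstract}
The cases of equality in the fully anisotropic P\'olya-Szeg\H{o} inequality, where both the trial function and the integrand are symmetrized, are classified for every $n$-dimensional Young function. The classification yields a Brothers-Ziemer theorem, which answers a question of Bianchi, Cianchi and Gronchi: if the integrand is strictly convex along rays and the symmetral has a negligible critical set, then an extremal is determined by its distribution function up to a translation, and it inherits all linear symmetries of the integrand. For every integrand that does not vanish near the origin, a necessary and sufficient condition for such uniqueness is found, together with an estimate when it fails.
\end{abstract}

\maketitle

\section{Introduction}

The P\'olya-Szeg\H{o} principle compares a Sobolev function $u$ on $\rn$, decaying at infinity, with its radially decreasing symmetral $u^\bigstar$. It states that
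\begin{equation}\label{PS}
\int_{\rn}A(|\nabla u^\bigstar|)\,dx\le\int_{\rn}A(|\nabla u|)\,dx
\end{equation}
for every Young function $A$. The theorem of Brothers and Ziemer \cite{BZ}, in the form given in \cite{CF}, describes when equality forces symmetry. If $A$ is strictly convex and the critical points of $u^\bigstar$ at non-extreme levels form a null set, then equality holds only for translates of $u^\bigstar$. Another proof can be found in \cite{FV1}. The convex symmetrization of \cite{AFLT}, where the Euclidean norm is replaced with an arbitrary one, is treated in \cite{ET,FV2}. Estimates for the asymmetry of extremals when the two assumptions fail are the subject of \cite{CF,BF}.

In all these results the level sets of the integrand are dilates of one convex body. We are concerned with the inequality
\begin{equation}\label{PSaniso}
\int_{\rn}\PK(\nabla u^K)\,dx\le\int_{\rn}\Phi(\nabla u)\,dx,
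\end{equation}
where $\Phi$ is any $n$-dimensional Young function. Here $u^K$ is the symmetral of $u$ with respect to a convex body $K$, and $\PK$ is obtained by conjugating $\Phi$, symmetrizing, and conjugating back. The inequality goes back to Klimov \cite{Kl}. It was proved by approximation in \cite{Ci} for balls, and in \cite{VS} for general $K$.

Bianchi, Cianchi and Gronchi \cite{BCG} found a direct proof of \eqref{PSaniso}, and were the first to study its cases of equality. Assuming that $0<\Phi<\infty$ outside the origin, they showed that equality holds if and only if almost every super-level set of $u$ is homothetic to a reflected sub-level set of the conjugate $\Phi_\bullet$, and $\nabla u$ and $\nabla u^K$ fulfill certain conditions on the level surfaces \cite[Theorems 3.2 and 3.5]{BCG}. These conditions do not say how different level sets are placed with respect to each other. They also observed that the truncations of
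\begin{equation}\label{leg}
t_3-a\,\Phi_\bullet\Big(\frac{x_0-x}{a}\Big)
\end{equation}
are extremals, although no two of their level sets need be homothetic. They posed the problem of finding a Brothers-Ziemer theorem for \eqref{PSaniso}, and noted that even its statement was unclear. We are not aware of later progress on this problem.

The purpose of this paper is to solve it. The right conclusion turns out to be that an extremal is determined by $u^K$, up to a translation. We prove this in Theorem \ref{t:BZ}, under the two classical assumptions, with an explicit formula for $u$. Strict convexity is only needed along rays from the origin.

This result is derived from Theorem \ref{t:class}, which classifies the extremals with no assumption on $\Phi$. It replaces the conditions on gradients of \cite{BCG} with conditions on two functions of one variable, the volume and the barycenter of $\{u>t\}$. Apart from levels that carry no energy, an extremal behaves at almost every level, to first order, either like a cone or like a function \eqref{leg}.

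The classification also allows us to go beyond sufficient conditions. Theorem \ref{t:rigid} tells exactly when an extremal is determined by its distribution function, for every $\Phi$ that does not vanish near the origin. In contrast with \eqref{PS}, this may happen in the presence of a plateau. Finally, for integrands such as $\sum_i|\xi_i|^{p_i}$, with $p_i>1$ not all equal, the truncations of \eqref{leg} are the only extremals with a negligible critical set.

Our starting point is the level-by-level argument of \cite{BCG}. The new step consists in differentiating the moments of the level sets of $u$ and of $\Phi_\bullet$, after normalizing volume and barycenter, and comparing the results. The use of barycenters in rigidity questions is borrowed from the theory of symmetrization of sets \cite{CCF,BCF}, where necessary and sufficient conditions are also known \cite{CCDM,Do}. The control of centers of level sets by the singular part of the distribution function appears, for balls, in \cite{BF}.

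\section{Notation and background}

Throughout the paper $n\ge2$. Sets that differ by a Lebesgue null set are identified.

\subsection{Convex bodies}
A \emph{convex body} is a compact convex set $L$ with nonempty interior. Its support function is $h_L$. In an integral over a boundary, $\nu$ denotes the outer unit normal, so that $h_L(\nu)=x\cdot\nu$ a.e.\ on $\partial L$. Here and below, ``a.e.'' on a boundary refers to $\cH$. If $E$ is bounded and $|E|>0$, we write $\bary E$ for its barycenter, and call
\[
\widehat E=|E|^{-1/n}(E-\bary E)
\]
its \emph{normalization}. The anisotropic isoperimetric inequality reads
\begin{equation}\label{wulff}
\int_{\partial^*E}h_L(\nu)\,d\cH\ge n|E|^{\frac{n-1}n}|L|^{\frac1n}
\end{equation}
for every set $E$ of finite perimeter with $0<|E|<\infty$. Equality holds if and only if $E$ is homothetic to $L$ \cite{FM}. Both sides are unaffected by translations of $L$. We refer to \cite{Sc} for standard facts on convex bodies.

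\subsection{$n$-dimensional Young functions}
An \emph{$n$-dimensional Young function} is a convex lower semicontinuous function $\Phi:\rn\to[0,\infty]$ which is finite near $0$, vanishes at $0$, and tends to $\infty$ at infinity. Its conjugate $\Phi_\bullet(x)=\sup_\xi(x\cdot\xi-\Phi(\xi))$ has the same properties. We say that $\Phi$ is \emph{strictly convex along rays} if no function $\lambda\mapsto\Phi(\lambda\xi)$, with $\xi\neq0$, is finite and affine on a nondegenerate subinterval of $[0,\infty)$.

For $s\ge0$, set
\[
D_s=\{x:\Phi_\bullet(-x)\le s\},\qquad h(s,\xi)=h_{D_s}(\xi),\qquad r(s)=|D_s|^{1/n}.
\]
The sets $D_s$ are compact and convex, and contain $0$, in their interior if $s>0$. By the convexity of $\Phi_\bullet$ and the Brunn-Minkowski inequality, $h(\cdot,\xi)$ and $r$ are concave, nondecreasing and continuous in $[0,\infty)$. The one-sided derivatives of $h$ in $s$ are denoted by $\partial^\pm h$, or by $\partial h$ if they agree, with the convention that $\partial^-h(0,\xi)=\infty$. By \cite[Lemma 4.1]{BCG},
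\begin{equation}\label{conj}
w\,\Phi(-\xi/w)=\sup_{s\ge0}\big(h(s,\xi)-sw\big)\qquad\text{for $\xi\in\rn$ and $w>0$.}
\end{equation}
The sets $D_s/s$ decrease as $s$ increases. We put
\[
D_\infty=\bigcap_{s>0}D_s/s,\qquad v_\infty=|D_\infty|^{1/n}=\lim_{s\to\infty}r(s)/s.
\]
If $\Phi$ is finite-valued, then $\Phi_\bullet$ is superlinear and $D_\infty=\{0\}$. Whenever $s\in[0,\infty]$ and $D_s$ is a convex body, we write
\[
\beta(s)=\bary D_s,\qquad f_P(s)=\int_{\widehat D_s}P\,dx\quad\text{for a polynomial $P$.}
\]
We call $s$ \emph{regular} if $0<s<\infty$ and $r$ is differentiable at $s$. Only countably many $s\in[0,\infty]$ are not regular.

\subsection{Shapes and admissible velocities}
Define
\[
G(v)=\sup_{s\ge0}\big(r(s)-sv\big)\quad\text{for $v>0$},\qquad\Sigma=\{v>0:0<G(v)<\infty\}.
\]
Every $v\in\Sigma$ satisfies $v\ge v_\infty$. If $v>v_\infty$, the supremum is attained. We then denote by $s(v)$ the smallest maximum point, and set
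\[
\wl_v(\nu)=\partial^+h(s(v),\nu),\qquad\wu_v(\nu)=\partial^-h(s(v),\nu).
\]
If $v=v_\infty\in\Sigma$, we set $s(v)=\infty$ and $\wl_v=\wu_v=h_{D_\infty}$. In both cases $D_{s(v)}$ is a convex body, and we let $Q_v=\widehat D_{s(v)}$. Note that $v=r'(s(v))$ if $s(v)$ is regular. Finally,
\begin{equation}\label{Z}
Z_v=\big\{z\in\rn:\ \wl_v(\nu)\le(vx+z)\cdot\nu\le\wu_v(\nu)\ \text{ for a.e. }x\in\partial Q_v\big\}.
\end{equation}
This is a closed convex set, possibly empty, which depends only on $\Phi$ and $v$.

\subsection{Sobolev functions}
Given a non-constant measurable function $u:\rn\to\R$, we set
\[
I=(\essinf u,\esssup u),\qquad E_t=\{u>t\},\qquad\mu(t)=|E_t|\quad\text{for $t\in I$},
\]
and always assume that $\mu$ is finite in $I$. Two functions are \emph{equimeasurable} if they share $I$ and $\mu$. We write
\[
\rho(t)=\mu(t)^{1/n},\qquad v(t)=-\rho'(t),\qquad b(t)=\bary E_t,
\]
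the last one when $E_t$ is bounded. If $E_{t_0}$ is bounded, then $b$ has locally bounded variation in $I\cap(t_0,\infty)$. The measure $-D\mu$ on $I$ is denoted by $m$, and its singular part by $\ms$.

The class $\VP$ consists of the functions $u\in W^{1,1}_{\rm loc}(\rn)$ as above such that $\int\Phi(\nabla u)\,dx<\infty$. It is contained in the class $\cW$ of those $u\in W^{1,1}_{\rm loc}(\rn)$ as above such that $\nabla u\in L^1(E_t)$ for $t\in I$. Let $u\in\cW$, and fix Borel representatives of $u$ and $\nabla u$. For a.e.\ $t\in I$ the set $E_t$ has finite perimeter, and
\[
u=t,\qquad\nabla u\ne0,\qquad\nu=-\nabla u/|\nabla u|\qquad\text{a.e. on }\partial^*E_t,
\]
see \cite[Sections 2 and 5]{BCG}. With $w=1/|\nabla u|$, the coarea formula gives
\begin{equation}\label{e}
\int_{\rn}\Phi(\nabla u)\,dx=\int_Ie(t)\,dt,\qquad\text{where }e(t)=\int_{\partial^*E_t}w\,\Phi(-\nu/w)\,d\cH.
\end{equation}

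We shall use two classical facts on a function $g$ of one variable which is differentiable at every point of a set $N$ (see \cite{SV}):
\begin{equation}\label{sard}
g'=0\text{ in }N\ \Longrightarrow\ |g(N)|=0;\qquad\quad|g(N)|=0\ \Longrightarrow\ g'=0\text{ a.e. in }N.
\end{equation}

\subsection{Symmetrizations}
Let $K$ be a convex body with $0$ in its interior. The symmetral $u^K$ is the function equimeasurable with $u$ whose super-level sets are dilates of $K$. Since dilating $K$ has no effect, we assume that $|K|=1$. The function $\Phi_{\bullet K}$ is defined by $\{\Phi_{\bullet K}\le s\}=-r(s)K$, and $\PK$ is its conjugate. If $u\in\VP$, then $u^K\in W^{1,1}_{\rm loc}(\rn)$ and \eqref{PSaniso} holds \cite[Theorem 3.1]{BCG}. We call $u\in\VP$ an \emph{extremal} if equality holds in \eqref{PSaniso}. By Lemma \ref{l:sym} below, this notion does not depend on $K$.

\section{Main results}

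We begin with the classification of extremals. If $u\in\VP$, then $v(t)>0$ and $G(v(t))<\infty$ for a.e.\ $t\in I$, by Lemma \ref{l:level}. We set
\[
I_+=\{t\in I:v(t)\in\Sigma\},\qquad\sigma(t)=s(v(t))\quad\text{for $t\in I_+$}.
\]
Observe that $I_+$, $\sigma$ and $Q_{v(t)}$ depend on $u$ only through its distribution function.

\begin{thm}\label{t:class}
Let $\Phi$ be any $n$-dimensional Young function. A function $u\in\VP$ is an extremal if and only if the following conditions hold.
\begin{enumerate}[(a)]
\item For a.e.\ $t\in I\setminus I_+$, one has $\Phi(\nabla u)=0$ a.e.\ on $\partial^*E_t$.
\item For a.e.\ $t\in I_+$,
\[
E_t=b(t)+\rho(t)\,Q_{v(t)}.
\]
\item For a.e.\ $t\in I_+$ such that $Z_{v(t)}\ne\emptyset$,
\[
-b'(t)\in Z_{v(t)}.
\]
\item For a.e.\ $t\in I_+$ such that $Z_{v(t)}=\emptyset$, the number $\sigma(t)$ is regular, $\sigma$ is approximately differentiable at $t$, and
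\[
\sigma'(t)=-\frac{r(\sigma(t))}{\rho(t)},\qquad b'(t)=-\beta'(\sigma(t)).
\]
\end{enumerate}
Moreover, $|I\setminus I_+|=0$, and (a) is void, provided that
\begin{equation}\label{nonflat}
\text{$\Phi$ does not vanish identically in any neighborhood of $0$.}
\end{equation}
\end{thm}

The model for (c) is a cone, with level sets $(1-t)(vQ_v+z)$ and $z\in Z_v$. The model for (d) is the function \eqref{leg}. Indeed, write (b) as $E_t=x_t+a_tD_{\sigma(t)}$. Then the equations in (d) say that $x_t$ and $a_t$ have vanishing approximate derivatives, and that $\sigma'=-1/a_t$. When \eqref{nonflat} fails, every compactly supported function with a small Lipschitz constant is an extremal, so no information on shapes can be added to (a).

The next theorem is the counterpart for \eqref{PSaniso} of the Brothers-Ziemer theorem. It involves the condition
\begin{equation}\label{BZ}
|\{\nabla u^K=0\}\cap\{\essinf u<u^K<\esssup u\}|=0.
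\end{equation}
We set $\zeta(v)=\beta'(s(v))$ if $s(v)$ is regular, and $\zeta(v)=\bary D_\infty$ if $s(v)=\infty$.

\begin{thm}\label{t:BZ}
Assume that $\Phi$ is strictly convex along rays, and let $u$ be an extremal satisfying \eqref{BZ}. Fix $t_0\in I$. Then there exists $x_0\in\rn$ such that
\begin{equation}\label{formula}
\{u>t\}=x_0-\int_{t_0}^t\zeta(v(\tau))\,d\tau+\rho(t)\,Q_{v(t)}\qquad\text{for a.e. $t\in I$.}
\end{equation}
In particular:
\begin{enumerate}[(i)]
\item every extremal equimeasurable with $u$ is a translate of $u$;
\item if $M$ is a linear map such that $\Phi\circ M^T=\Phi$, then $u(x_0+Mx)=u(x_0+x)$ for a.e.\ $x\in\rn$.
\end{enumerate}
\end{thm}

The following example recovers the classical results.

\begin{example}\label{ex:class}
Let $\Phi(\xi)=A(h_K(-\xi))$, where $A$ is a finite Young function vanishing only at $0$. Then $D_s=r(s)K$ and $Q_v=\widehat K$. If $A$ is strictly convex, then $\zeta(v)=v\bary K$, and \eqref{formula} says that $u$ is a translate of $u^K$, as in \cite{BZ,ET,FV2}. For general $A$, denote by $r'_\pm$ the one-sided derivatives of $r$ at $s(v)$, with $r'_-=\infty$ if $s(v)=0$. Then
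\[
Z_v=v\bary K+\big((r'_--v)K\cap(r'_+-v)K\big).
\]
This set is never empty. It has more than one point exactly when $r'_+<v<r'_-$, that is, when $A$ is affine near $1/v$.
\end{example}

We now drop both assumptions of Theorem \ref{t:BZ}. Assume \eqref{nonflat}, and let $u$ be an extremal. By (b), $E_t=\bigcup_{\tau>t}E_\tau$ is a convex body for every $t\in I$. Let $\vartheta(t,\xi)$ be the Radon-Nikodym derivative, with respect to $\ms$, of the nonnegative measure $-D_th_{E_t}(\xi)$. Define
\begin{align*}
Y_t&=\{z\in\rn:z\cdot\xi\le\vartheta(t,\xi)\text{ for all }\xi\in\mathbb Q^n\},\\
F&=\{t\in I_+:Z_{v(t)}\text{ has more than one point}\}.
\end{align*}
The set $Y_t$ measures the room left for translations at a singular level. For instance, if $u$ has a plateau at height $t$, then $Y_t=\{0\}$ means that no other translate of $\{u>t\}$ fits into $\{u\ge t\}$.

\begin{thm}\label{t:rigid}
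Assume that $\Phi$ satisfies \eqref{nonflat}, and let $u$ be an extremal.
\begin{enumerate}[(i)]
\item Every extremal equimeasurable with $u$ is a translate of $u$ if and only if
\begin{equation}\label{rigid}
|F|=0\qquad\text{and}\qquad Y_t=\{0\}\ \text{ for $\ms$-a.e. $t\in I$.}
\end{equation}
\item Let $m^\flat=\ms+\chi_F|\mu'|\,dt$. For every extremal $\widetilde u$ equimeasurable with $u$ there exists $x_0\in\rn$ such that
\begin{equation}\label{est}
\big|\{u>t\}\,\triangle\,(\{\widetilde u>t\}-x_0)\big|\le2\,m^\flat\big(I\cap(-\infty,t]\big)\qquad\text{for $t\in I$.}
\end{equation}
The constant $2$ is optimal in every dimension.
\end{enumerate}
\end{thm}

If $\Phi$ is strictly convex along rays, the right-hand side of \eqref{est} equals twice the measure of $\{\nabla u^K=0,\ \essinf u<u^K\le t\}$. In Example \ref{ex:class}, $Y_t$ is homothetic to $K$ for $\ms$-a.e.\ $t$, and hence \eqref{BZ} is necessary for uniqueness. Example \ref{ex:plateau} will show that this is false in general. We do not address uniqueness when \eqref{nonflat} fails.

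Our last result is a converse to \cite[Proposition 3.7]{BCG}. It applies when the shape of $D_s$ keeps changing with $s$. Set $T_{t_1,t_2}(t)=\min\{t_2,\max\{t_1,t\}\}$.

\begin{proposition}\label{p:leg}
Let $\Phi$ be finite-valued, superlinear at infinity, and strictly convex along rays. Assume that:
\begin{enumerate}[(1)]
\item for every $s>0$ there is a polynomial $P$ such that $f_P'(s)\ne0$;
\item $s\mapsto\widehat D_s$ is a homeomorphism of $(0,\infty)$ onto its image, endowed with the Hausdorff metric.
\end{enumerate}
Then the extremals satisfying \eqref{BZ} are precisely the functions
\begin{equation}\label{legT}
u(x)=T_{t_1,t_2}\Big(t_3-a\,\Phi_\bullet\Big(\frac{x_0-x}a\Big)\Big),
\end{equation}
where $t_1<t_2\le t_3$ are real numbers, $a>0$, and $x_0\in\rn$.
\end{proposition}

\begin{example}\label{ex:pi}
Let $\Phi(\xi)=\sum_i|\xi_i|^{p_i}$, where the exponents $p_i>1$ are not all equal. Set $\gamma_i=1-1/p_i$, and let $\gamma$ be their average. Then $D_s=\diag(s^{\gamma_i})D_1$. For $P=x_i^2$ we get $f_P(s)=f_P(1)s^{2(\gamma_i-\gamma)}$, and $\gamma_i\ne\gamma$ for some $i$. Hence (1) and (2) hold, and Proposition \ref{p:leg} applies.
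\end{example}

\begin{example}\label{ex:plateau}
Let $\Phi$ be as in Example \ref{ex:pi}, with $n=2$. Choose $s_0>0$ such that $\theta=s_0^{\gamma_2-\gamma_1}<1$, and set $a=s_0^{-\gamma_1}$. Then $aD_{s_0}=\diag(1,\theta)D_1\subset D_1$. The Lipschitz function
\[
u(x)=T_{0,1}\big(2-\Phi_\bullet(x)\big)+a\big(s_0-\Phi_\bullet(x/a)\big)_+
\]
has level sets $E_t=D_{2-t}$ for $0<t<1$, and $E_t=aD_{s_0-(t-1)/a}$ for $1\le t<1+as_0$. It satisfies (b) and (d), so it is an extremal. Here $F=\emptyset$, and $\ms$ is a nonzero atom at $t=1$. The bodies $aD_{s_0}$ and $D_1$ have the same width in the direction $x_1$, and $D_1$ is strictly convex. Hence $Y_1=\{0\}$. Thus $u$ is determined by its distribution function, up to a translation, in spite of its plateau.
\end{example}

\section{Technical lemmas on $n$-dimensional Young functions}

The first lemma identifies the normal velocity of the family $D_s$. No smoothness is assumed.

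\begin{lemma}\label{l:der}
If $s>0$ and $\varphi\in C(\rn)$, then
\begin{equation}\label{der}
\frac{d^\pm}{ds}\int_{D_s}\varphi\,dx=\int_{\partial D_s}\varphi\,\partial^\pm h(s,\nu)\,d\cH.
\end{equation}
In particular, $s$ is regular if and only if $\partial^+h(s,\nu)=\partial^-h(s,\nu)$ a.e.\ on $\partial D_s$. If every $s>0$ is regular, then $r$, $\beta$ and $f_P$ are of class $C^1$ in $(0,\infty)$.
\end{lemma}

\begin{proof}
Let $R(s,\theta)$ be the radial function of $D_s$. It is concave and nondecreasing in $s$, so its difference quotients are locally bounded in $s>0$, uniformly in $\theta\in\mathbb S^{n-1}$. In polar coordinates, the left-hand side of \eqref{der} thus equals
\begin{equation}\label{polar}
\int_{\mathbb S^{n-1}}\varphi(R\theta)\,R^{n-1}\,\partial^\pm R\,d\theta.
\end{equation}
Since $R^{n-1}d\theta=(\theta\cdot\nu)\,d\cH$ on $\partial D_s$, it suffices to prove that
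\begin{equation}\label{dR}
(\theta\cdot\nu)\,\partial^\pm R(s,\theta)=\partial^\pm h(s,\nu)
\end{equation}
whenever $D_s$ has a unique outer unit normal $\nu$ at $R(s,\theta)\theta$.

For $\tau$ near $s$, let $\nu_\tau$ be an outer unit normal to $D_\tau$ at $R(\tau,\theta)\theta$. Then $\nu_\tau\to\nu$ as $\tau\to s$, and
\[
\frac{h(\tau,\nu_\tau)-h(s,\nu_\tau)}{\theta\cdot\nu_\tau}\le R(\tau,\theta)-R(s,\theta)\le\frac{h(\tau,\nu)-h(s,\nu)}{\theta\cdot\nu}.
\]
Let $\delta\neq0$ be small, of either sign. If $\tau$ lies between $s$ and $s+\delta$, concavity yields
\[
h(\tau,\nu_\tau)-h(s,\nu_\tau)\ge\frac{\tau-s}{\delta}\big(h(s+\delta,\nu_\tau)-h(s,\nu_\tau)\big).
\]
Divide by $|\tau-s|$, let $\tau\to s$, and then let $\delta\to0$. This gives \eqref{dR}.

The second assertion follows on choosing $\varphi=1$, since $\partial^+h\le\partial^-h$. If $s_0$ is regular, then $R(\cdot,\theta)$ is differentiable at $s_0$ for a.e.\ $\theta$. For these $\theta$, the functions $\partial^\pm R(\cdot,\theta)$ are continuous at $s_0$. Hence \eqref{polar} is continuous at $s_0$, by dominated convergence, and the last assertion follows.
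\end{proof}

The next lemma separates the change of shape of a moving set from translation and dilation.

\begin{lemma}\label{l:mom}
Let $S_\tau$ be bounded sets of positive measure, defined for $\tau$ near $\tau_0$, and let $b=\bary S_\tau$ and $\rho=|S_\tau|^{1/n}$. Assume that $S_{\tau_0}$ is a convex body, with normalization $Q$. Assume also that there is a compactly supported signed measure $\lambda$ such that $\frac d{d\tau}\int_{S_\tau}P\,dx=\int P\,d\lambda$ at $\tau_0$, for every polynomial $P$. Then, at $\tau_0$, all derivatives below exist and
\[
\rho\,\frac d{d\tau}\int_{\widehat S_\tau}P\,dx=\int P\,d\widehat\lambda-\int_{\partial Q}P\,(\rho'x+b')\cdot\nu\,d\cH,
\]
where $\widehat\lambda$ is the image of $\rho^{1-n}\lambda$ under the map $x\mapsto(x-b)/\rho$.
\end{lemma}

\begin{proof}
The quantities $b$, $\rho$ and $\int_{\widehat S_\tau}P\,dx=\rho^{-n}\int_{S_\tau}P((x-b)/\rho)\,dx$ are smooth functions of finitely many moments of $S_\tau$. By the chain rule,
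\[
\rho\,\frac d{d\tau}\int_{\widehat S_\tau}P\,dx=\int P\,d\widehat\lambda-\int_Q\big(n\rho'P+\nabla P\cdot(\rho'x+b')\big)\,dx.
\]
The last integrand is the divergence of $P\,(\rho'x+b')$.
\end{proof}

By Lemmas \ref{l:der} and \ref{l:mom}, if $s$ is regular and $Q=\widehat D_s$, then
\begin{equation}\label{fP}
r(s)f_P'(s)=\int_{\partial Q}P\,\big(\partial h(s,\nu)-(r'(s)x+\beta'(s))\cdot\nu\big)\,d\cH.
\end{equation}
We shall repeatedly use that a compactly supported signed measure is determined by its integrals of polynomials, and that
\begin{equation}\label{lin}
f_P\equiv0\quad\text{and}\quad\int_{\partial Q}P\,z\cdot\nu\,d\cH=z_i\qquad\text{if $P=x_i$ and $z\in\rn$.}
\end{equation}

\begin{lemma}\label{l:Z}
Let $v\in\Sigma$.
\begin{enumerate}[(i)]
\item $Z_v\subset-vQ_v$.
\item If $s(v)=\infty$, then $Z_v=\{\bary D_\infty\}$.
\item If $s=s(v)$ is regular, then $Z_v\ne\emptyset$ if and only if $f_P'(s)=0$ for every $P$. In this case $Z_v=\{\beta'(s)\}$.
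\end{enumerate}
\end{lemma}

\begin{proof}
(i) If $p=-z/v\notin Q_v$, consider the rays from $p$ that meet the interior of $Q_v$. They enter $Q_v$ through a set of positive $\cH$ measure, on which $(x-p)\cdot\nu<0$. Since $\wl_v\ge0$, we conclude that $z\notin Z_v$.

(ii) On $\partial Q_v$ one has $h_{D_\infty}(\nu)=(vx+\bary D_\infty)\cdot\nu$. The claim follows from \eqref{lin}.

(iii) Here $v=r'(s)$, and $\wl_v=\wu_v=\partial h(s,\cdot)$ a.e.\ on $\partial Q_v$. If all $f_P'(s)$ vanish, then $\beta'(s)\in Z_v$, by \eqref{fP}. Conversely, if $z\in Z_v$, then \eqref{fP} becomes $r(s)f_P'(s)=\int_{\partial Q_v}P\,(z-\beta'(s))\cdot\nu\,d\cH$. By \eqref{lin}, $z=\beta'(s)$, and hence all $f_P'(s)$ vanish.
\end{proof}

The assumptions on $\Phi$ in our theorems are used through the following lemma.

\begin{lemma}\label{l:hyp}
\begin{enumerate}[(i)]
\item If \eqref{nonflat} holds, then $G(v)>0$ for every $v>0$.
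\item If $\Phi$ is strictly convex along rays, then \eqref{nonflat} holds, every $s\in(0,\infty)$ is regular, and $Z_v=\emptyset$ whenever $s(v)=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Suppose that $G(v)=0$. The convex sets $D_s/s$ increase as $s\downarrow0$, have volume at most $v^n$, and contain $D_1$ for $s\le1$. Hence they all lie in a ball of some radius $R$, centered at $0$. By \eqref{conj}, $\Phi(\xi)=0$ if $|\xi|\le1/R$.

(ii) Property \eqref{nonflat} is obvious. Suppose that $\partial^+h(s,\nu)<\partial^-h(s,\nu)$ for some $s\ge0$ and some unit vector $\nu$. For $w$ between these two numbers, the supremum in \eqref{conj} is attained at $s$. Thus $\Phi(-\lambda\nu)=\lambda h(s,\nu)-s$ for $\lambda$ in an interval, a contradiction. Therefore every $s>0$ is regular, by Lemma \ref{l:der}. Moreover $\partial^+h(0,\nu)=\infty$, which gives the last claim.
\end{proof}

The last lemma of this section is needed only if $\Phi$ takes the value $\infty$.

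\begin{lemma}\label{l:inf}
Assume that $v_\infty>0$, and set $k(s,\nu)=h(s,\nu)-s\,h_{D_\infty}(\nu)$. Then
\[
\int_{\partial\widehat D_\infty}\sup_{s\ge0}k(s,\nu)\,d\cH\le nG(v_\infty).
\]
\end{lemma}

\begin{proof}
The function $k(\cdot,\nu)$ is concave and nonnegative in $[0,\infty)$, hence nondecreasing. If $\tau>s$, then \eqref{wulff} gives
\begin{align*}
\int_{\partial D_\tau}k(s,\nu)\,d\cH&\le\int_{\partial D_\tau}k(\tau,\nu)\,d\cH\\
&\le nr(\tau)^n-n\tau\,r(\tau)^{n-1}v_\infty\le nr(\tau)^{n-1}G(v_\infty).
\end{align*}
Divide by $r(\tau)^{n-1}$ and let $\tau\to\infty$. Since $D_\tau/r(\tau)\to D_\infty/v_\infty$, the weak continuity of surface area measures yields $\int_{\partial\widehat D_\infty}k(s,\nu)\,d\cH\le nG(v_\infty)$. Now let $s\to\infty$ and use monotone convergence.
\end{proof}

\section{Technical lemmas on Sobolev functions and their symmetrals}

We first express the left-hand side of \eqref{PSaniso}, and the condition \eqref{BZ}, in terms of $\mu$.

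\begin{lemma}\label{l:sym}
If $u\in\VP$, then
\begin{equation}\label{lhs}
\int_{\rn}\PK(\nabla u^K)\,dx=\int_In\rho(t)^{n-1}G(v(t))\,dt.
\end{equation}
Moreover, $\ms(J)=|\{u^K\in J,\ \nabla u^K=0\}|$ for every Borel set $J\subset I$. Thus \eqref{BZ} holds if and only if $\mu$ is locally absolutely continuous in $I$.
\end{lemma}

\begin{proof}
Let $H_0$ be the gauge function of $K$. Then $u^K=g\circ H_0$, where $g$ is nonincreasing, and locally absolutely continuous in $(0,\infty)$ because $u^K\in W^{1,1}_{\rm loc}(\rn)$. Formula \eqref{conj}, applied to $\PK$, shows that $\PK(\xi)=B(h_K(-\xi))$, where $B(0)=0$ and $B(\tau)=\tau G(1/\tau)$ for $\tau>0$. Since $h_K(\nabla H_0)=1$ a.e., the left-hand side of \eqref{lhs} equals $\int_0^\infty B(|g'(\varrho)|)\,n\varrho^{n-1}d\varrho$.

The function $g$ maps null sets, and the set $\{g'=0\}$, to null sets. Hence, for a.e.\ $t\in I$, we have $g^{-1}(t)=\{\rho(t)\}$ and $|g'(\rho(t))|=1/v(t)$. The substitution $t=g(\varrho)$ on $\{g'\ne0\}$ yields \eqref{lhs}. It also yields $|\{u^K\in J,\ \nabla u^K\ne0\}|=\int_J|\mu'|\,dt$, while $|\{u^K\in J\}|=m(J)$.
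\end{proof}

The motion of the level sets of $u$ is described by a family of measures, in which critical points contribute a singular term.

\begin{lemma}\label{l:dis}
Let $u\in\cW$. For a.e.\ $t\in I$ there is a nonnegative measure $\kappa_t$, singular with respect to $\cH\res\partial^*E_t$, such that the measure
\[
\lambda_t=w\,\cH\res\partial^*E_t+\kappa_t
\]
has total mass $n\rho(t)^{n-1}v(t)$. Moreover, if $E_{t_0}$ is bounded, then, for a.e.\ $t\in I$ with $t>t_0$, the measure $\lambda_t$ has compact support and
\[
\frac d{dt}\int_{E_t}P\,dx=-\int P\,d\lambda_t\qquad\text{for every polynomial $P$.}
\]
\end{lemma}

\begin{proof}
Let $C=\{\nabla u=0\}\cap u^{-1}(I)$, and let $m_0\le m$ be the image under $u$ of Lebesgue measure on $C$. By the disintegration theorem \cite[Theorem 2.28]{AFP} and the coarea formula, there are probability measures $\pi_t$, concentrated on $C$, such that
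\[
\int_{\{t_1<u\le t_2\}}\varphi\,dx=\int_{t_1}^{t_2}\int_{\partial^*E_t}\varphi\,w\,d\cH dt+\int_{(t_1,t_2]}\int\varphi\,d\pi_t\,dm_0(t)
\]
for $t_1<t_2$ in $I$ and every Borel function $\varphi\ge0$. Let $\kappa_t$ be $\pi_t$ multiplied by the density at $t$ of the absolutely continuous part of $m_0$. It is singular as claimed, since $\cH(C\cap\partial^*E_t)=0$ for a.e.\ $t$.

The remaining assertions follow by differentiating the identity above. As $\varphi$ we take in turn the constant $1$, the characteristic function of the complement of a ball containing $E_{t_0}$, and the positive and negative parts of monomials.
\end{proof}

The case $v(t)>v_\infty$ of the next lemma is a reformulation of the argument in \cite[Section 6]{BCG}.

\begin{lemma}\label{l:level}
Let $u\in\cW$. For a.e.\ $t\in I$, one has $v(t)>0$ and
\begin{equation}\label{level}
e(t)\ge n\rho(t)^{n-1}G(v(t)).
\end{equation}
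For a.e.\ $t$ such that $v=v(t)\in\Sigma$, equality holds in \eqref{level} if and only if $E_t=b(t)+\rho(t)Q_v$ and
\begin{equation}\label{crit}
\wl_v(\nu)\le w\le\wu_v(\nu)\ \text{ a.e. on }\partial E_t,\qquad\text{with $\kappa_t=0$ if $s(v)>0$.}
\end{equation}
\end{lemma}

\begin{proof}
Since $w>0$ a.e.\ on $\partial^*E_t$, Lemma \ref{l:dis} shows that $v>0$. If $s\in[0,\infty)$ and $D_s$ is a convex body, then \eqref{conj}, \eqref{wulff} and Lemma \ref{l:dis} give
\begin{equation}\label{chain}
e(t)\ge\int_{\partial^*E_t}\big(h(s,\nu)-sw\big)\,d\cH\ge n\rho^{n-1}\big(r(s)-sv\big)+s\,\kappa_t(\rn).
\end{equation}
This implies \eqref{level}.

Let $v\in\Sigma$ and $v>v_\infty$, and choose $s=s(v)$. The first inequality in \eqref{chain} is an equality exactly when $s$ is a maximum point of the concave function $\tau\mapsto h(\tau,\nu)-\tau w$ at a.e.\ point of $\partial^*E_t$. This means that $\wl_v\le w\le\wu_v$. The second one is an equality exactly when $E_t$ is homothetic to $D_s$. The conclusion follows in this case.

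Now let $v=v_\infty\in\Sigma$. If equality holds in \eqref{level}, then $e(t)<\infty$. Since $h(s,\nu)\ge s\,h_{D_\infty}(\nu)$, formula \eqref{conj} forces $w\ge h_{D_\infty}(\nu)$ a.e.\ on $\partial^*E_t$. Therefore,
\[
n\rho^{n-1}v=\int_{\partial^*E_t}w\,d\cH+\kappa_t(\rn)\ge\int_{\partial^*E_t}h_{D_\infty}(\nu)\,d\cH\ge n\rho^{n-1}v_\infty.
\]
Equality holds throughout, so $E_t$ is homothetic to $D_\infty$ and \eqref{crit} holds. Conversely, these two properties imply that $e(t)\le n\rho^{n-1}G(v_\infty)$, by \eqref{conj} and Lemma \ref{l:inf}.
\end{proof}

A priori, the function $\sigma$ is merely measurable. Its approximate differentiability will come from an elementary lemma.

\begin{lemma}\label{l:ap}
Let $J\subset\R$ and $\sigma:J\to(0,\infty)$ be measurable, and let $f$ be continuous in $(0,\infty)$. Let $g$ be defined near $J$ and differentiable at every point of $J$, with $g=f\circ\sigma$ in $J$. If $f'(\sigma(t))$ exists and is nonzero for every $t\in J$, then $\sigma$ is approximately differentiable a.e.\ in $J$.
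\end{lemma}

\begin{proof}
For $j\in\mathbb N$, let $N_j$ be the set of those $s$ such that $|f(\tau)-f(s)|\ge|\tau-s|/j$ whenever $|\tau-s|<1/j$. These sets are closed in $(0,\infty)$ and cover $\sigma(J)$. Hence $J$ is a countable union of measurable sets $J'$ such that, for some $j$, the set $\sigma(J')$ lies in $N_j$ and has diameter less than $1/j$. For $t,t'\in J'$ we have $|\sigma(t')-\sigma(t)|\le j|g(t')-g(t)|$. Consequently,
\[
g(t')-g(t)=\big(f'(\sigma(t))+o(1)\big)\big(\sigma(t')-\sigma(t)\big)\qquad\text{as $t'\to t$ in $J'$.}
\]
Thus $\sigma$ is approximately differentiable at each point of $J'$ where $J'$ has density one.
\end{proof}

\section{Proofs of the main results}

\begin{proof}[Proof of Theorem \ref{t:class}]
The last assertion of the theorem is a consequence of Lemma \ref{l:hyp}(i). By \eqref{e}, \eqref{lhs} and \eqref{level}, $u$ is an extremal if and only if equality holds in \eqref{level} for a.e.\ $t\in I$. We show that this is equivalent to (a)--(d). For later use, note that the argument applies to every $u\in\cW$ such that $G(v(t))<\infty$ a.e.

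For a.e.\ $t\in I\setminus I_+$ we have $G(v(t))=0$, so equality at these levels amounts to (a). By Lemma \ref{l:level}, equality a.e.\ in $I_+$ implies (b). We may therefore assume (b). It remains to prove that \eqref{crit} holds a.e.\ in $I_+$ if and only if (c) and (d) hold.

By (b), a.e.\ $t\in I_+$ exceeds some $t_0$ such that $E_{t_0}$ is bounded. Set $g_P(t)=\int_{\widehat E_t}P\,dx$ and $Q=Q_{v(t)}$. Then $g_P=f_P\circ\sigma$ a.e.\ in $I_+$. By Lemmas \ref{l:dis} and \ref{l:mom}, for a.e.\ $t\in I_+$ and all $P$,
\begin{equation}\label{gP}
-\rho\,g_P'=\int P\,d\widehat\lambda_t-\int_{\partial Q}P\,(vx-b')\cdot\nu\,d\cH.
\end{equation}
Here $\widehat\lambda_t=w(b+\rho x)\,\cH\res\partial Q+\widehat\kappa_t$, where $\widehat\kappa_t$ is singular with respect to $\cH\res\partial Q$. We split $I_+$ into two parts.

\emph{Case 1: $\sigma(t)$ is not regular, or $Z_{v(t)}\ne\emptyset$.} By Lemma \ref{l:Z}(iii), $\sigma(t)$ belongs either to a fixed countable set or to $\{f_P'=0\}$. By the first implication in \eqref{sard}, the corresponding values $g_P(t)$ lie in a null set. By the second one, $g_P'(t)=0$ for a.e.\ such $t$ and every monomial $P$. Hence \eqref{gP} gives $\widehat\lambda_t=(vx-b')\cdot\nu\,\cH\res\partial Q$, namely
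\begin{equation}\label{cone}
\kappa_t=0\qquad\text{and}\qquad w(b+\rho x)=(vx-b')\cdot\nu\quad\text{for a.e. $x\in\partial Q$.}
\end{equation}
In view of \eqref{Z}, condition \eqref{crit} is then equivalent to $-b'(t)\in Z_{v(t)}$. If $Z_{v(t)}\ne\emptyset$, this is (c). If $Z_{v(t)}=\emptyset$, then $\sigma(t)$ is not regular, and both \eqref{crit} and the condition in (d) fail.

\emph{Case 2: $\sigma(t)$ is regular and $Z_{v(t)}=\emptyset$.} By Lemma \ref{l:Z}(iii), for each such $t$ there is a monomial $P$ with $f_P'(\sigma(t))\ne0$. There are countably many monomials, so Lemma \ref{l:ap} shows that $\sigma$ is approximately differentiable at a.e.\ such $t$. Hence $g_P'=f_P'(\sigma)\sigma'$ for every $P$. Since $v=r'(\sigma)$, equations \eqref{gP} and \eqref{fP} yield
\begin{multline}\label{key}
\int P\,d\widehat\lambda_t-\int_{\partial Q}P\,\partial h(\sigma,\nu)\,d\cH\\
=-\big(\rho\sigma'+r(\sigma)\big)f_P'(\sigma)-\int_{\partial Q}P\,\big(b'+\beta'(\sigma)\big)\cdot\nu\,d\cH.
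\end{multline}
Condition \eqref{crit} now says that $\widehat\lambda_t=\partial h(\sigma,\nu)\,\cH\res\partial Q$, that is, the left-hand side of \eqref{key} vanishes for all $P$. This is true if the equations in (d) hold. Conversely, if it is true, then \eqref{lin} gives $b'=-\beta'(\sigma)$, and a monomial with $f_P'(\sigma)\ne0$ gives $\rho\sigma'=-r(\sigma)$.
\end{proof}

The proof also shows that $\kappa_t=0$ for a.e.\ $t\in I_+$ if $u$ is an extremal.

\begin{proof}[Proof of Theorem \ref{t:BZ}]
By Lemma \ref{l:hyp}, $|I\setminus I_+|=0$. The same lemma and (d) exclude that $\sigma=0$ on a set of positive measure. Hence, for a.e.\ $t$, either $\sigma(t)$ is regular or $\sigma(t)=\infty$. Conditions (c) and (d), together with Lemma \ref{l:Z}, give
\[
b'(t)=-\zeta(v(t))\qquad\text{for a.e. $t\in I$.}
\]
By (b), every $E_t$ is bounded. If $t_1<t_2$ and $|x|\le R$ in $E_{t_1}$, then
\[
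|\mu(t_1)b(t_1)-\mu(t_2)b(t_2)|=\Big|\int_{E_{t_1}\setminus E_{t_2}}x\,dx\Big|\le R\big(\mu(t_1)-\mu(t_2)\big).
\]
By Lemma \ref{l:sym}, $\mu$ is locally absolutely continuous, and hence so is $b$. Equation \eqref{formula} follows, with $x_0=b(t_0)$.

Apart from $x_0$, the right-hand side of \eqref{formula} depends only on $\Phi$ and $\mu$, and \eqref{BZ} depends only on $\mu$. This proves (i). If $\Phi\circ M^T=\Phi$, then $M$ is invertible and $\Phi_\bullet\circ M=\Phi_\bullet$. Thus $MD_s=D_s$ for all $s$, whence $MQ_v=Q_v$ and $M\zeta(v)=\zeta(v)$. Therefore $E_t-x_0$ is invariant under $M$ for a.e.\ $t$, which proves (ii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:rigid}]
\emph{Part (ii).} Denote by $\widetilde E_t$ the super-level sets of $\widetilde u$. By (b), for a.e.\ $t$ we have
\[
\widetilde E_t=E_t+y(t)\qquad\text{for some $y(t)\in\rn$.}
\]
This extends to every $t\in I$, since both families of bodies are right-continuous.

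Let $N_t(z)$ be $|z|$ times the $\cH$ measure of the projection of $E_t$ onto $z^\perp$. This is a norm, namely the support function of the projection body of $E_t$, and it is nonincreasing in $t$. By Fubini's theorem,
\[
|E_t+[0,z]|=\mu(t)+N_t(z),\qquad|E_t\,\triangle\,(E_t+z)|\le2N_t(z).
\]
If $t_1<t_2\le t$, then the convex body $E_{t_1}$ contains both $E_{t_2}$ and $E_{t_2}+y(t_2)-y(t_1)$. Consequently,
\begin{equation}\label{Dy}
N_t\big(y(t_2)-y(t_1)\big)\le N_{t_2}\big(y(t_2)-y(t_1)\big)\le m\big((t_1,t_2]\big).
\end{equation}
Thus $y$ is right-continuous and has locally bounded variation. Its variation measure with respect to $N_t$ is at most $m$ on $I\cap(-\infty,t]$.

By (c) and (d), the barycenters of $E_t$ and $\widetilde E_t$ have the same derivative a.e.\ outside $F$. Hence $y'=0$ a.e.\ outside $F$, and $m$ can be replaced with $m^\flat$ in the bound for the variation.

If the right-hand side of \eqref{est} is infinite for one $t$, it is infinite for all $t$, and there is nothing to prove. Otherwise $y(t)$ has a limit $x_0$ as $t\downarrow\inf I$, and $N_t(y(t)-x_0)\le m^\flat(I\cap(-\infty,t])$. This implies \eqref{est}.

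As for the constant, let $\Phi(\xi)=(\sum_i|\xi_i|)^2$. The sets $D_s$ are cubes centered at $0$, and $Z_v=\{0\}$. Let $u$ consist of a pyramid with base $\{u>1\}=[0,1]^n$, placed on a truncated pyramid with top $\{u\ge1\}=[0,1+\varepsilon]^n$. Let $\widetilde u$ be obtained by translating the upper pyramid by $(\varepsilon,\dots,\varepsilon)$. Both are extremals, by Theorem \ref{t:class}. The levels $t<1$ force $x_0=0$. At $t=1$, the left-hand side of \eqref{est} is $2(1-(1-\varepsilon)^n)$, whereas $m^\flat(\{1\})=(1+\varepsilon)^n-1$. Their ratio tends to $2$ as $\varepsilon\to0$.

\emph{Part (i), sufficiency.} Let $y$ be as above, and assume \eqref{rigid}. Since $|F|=0$, we have $Dy=z\,\ms$ for some function $z:I\to\rn$. The sets $\widetilde E_t$ are nested, and hence
\begin{equation}\label{nest}
Dy\cdot\xi\le-D_th_{E_t}(\xi)\qquad\text{as measures, for every $\xi\in\mathbb Q^n$.}
\end{equation}
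Taking densities with respect to $\ms$ gives $z(t)\in Y_t$ for $\ms$-a.e.\ $t$. So $y$ is constant.

\emph{Part (i), necessity.} Assume that \eqref{rigid} fails. We first construct a non-constant right-continuous function $y:I\to\rn$ of bounded variation, with $Dy$ compactly supported in $I$, which satisfies \eqref{nest} and the following alternative for a.e.\ $t$:
\begin{equation}\label{alt}
y'=0,\qquad\text{or}\qquad-b'-y'\in Z_{v(t)}\ \text{ and }\ w-y'\cdot\nu>0\text{ a.e. on }\partial E_t.
\end{equation}
We use the fact that a Borel subset of $I\times\rn$ admits a universally measurable selection over its projection onto $I$ \cite[Theorem 18.1]{Ke}.

Suppose that $Y_t\ne\{0\}$ on a set of positive $\ms$ measure. Select a bounded function $z(t)\in Y_t$, with compact support in $I$, which is not $\ms$-a.e.\ zero. Then $Dy=z\,\ms$ defines a function $y$ with the required properties.

Suppose instead that $|F|>0$. By Lemma \ref{l:Z}, $\sigma(t)$ is not regular for $t\in F$. So $\sigma$ is constant on a set $F'\subset F$ of positive measure, and $Q_{v(t)}$ is a fixed body $Q$ for $t\in F'$. The set of pairs $(t,z)$ with $t\in F'$ and $z\in Z_{v(t)}$ is Borel, after discarding a null set from $F'$. Select $z(t)\in Z_{v(t)}$ with $z(t)\ne-b'(t)$. After shrinking $F'$, we may assume that it is relatively compact in $I$, and that $z$ and $b'$ are bounded on it. Let $y$ be a primitive of $-\frac12(b'+z)\chi_{F'}$.

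For a.e.\ $t\in F'$, the point $-b'-y'=\frac12(-b'+z)$ lies in the convex set $Z_{v(t)}$. By \eqref{cone}, at a.e.\ point $b+\rho x\in\partial E_t$,
\[
w-y'\cdot\nu=\tfrac12w+\tfrac12(vx+z)\cdot\nu\ge\tfrac12w>0.
\]
This proves \eqref{alt}. Moreover, $h_{E_t}(\xi)=b\cdot\xi+\rho\,h_Q(\xi)$ for a.e.\ $t\in F'$. Differentiating at density points, and using Lemma \ref{l:Z}(i), we get
\[
-\frac d{dt}h_{E_t}(\xi)-y'\cdot\xi=v\,h_Q(\xi)+(-b'-y')\cdot\xi\ge0\qquad\text{a.e. in $F'$.}
\]
Since $h_{E_t}(\xi)$ is nonincreasing in $t$, the inequality \eqref{nest} follows.

In both cases, the bodies $\widetilde E_t=E_t+y(t)$ are nested, by \eqref{nest}. They are therefore the super-level sets of a function $\widetilde u$ equimeasurable with $u$. This function is not a translate of $u$, because $y$ is not constant. It remains to show that it is an extremal.

Choose $t_1<t_2$ in $I$ such that $Dy$ is supported in $(t_1,t_2)$. The functions $\min\{\widetilde u,t_1\}$ and $\max\{\widetilde u,t_2\}$ are translates of the same truncations of $u$. The function $U=T_{t_1,t_2}(\widetilde u)$ has bounded variation and, by the coarea formula,
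\[
|DU|=\int_{t_1}^{t_2}\cH\res\partial\widetilde E_t\,dt.
\]
For $x\in\partial E_t$, set $\widetilde w_t(x+y(t))=w(x)-y'(t)\cdot\nu$. By \eqref{alt}, $\widetilde w_t>0$ a.e.\ on $\partial\widetilde E_t$, for a.e.\ $t$. Recall that $\kappa_t=0$. Lemma \ref{l:dis} and the divergence theorem then give
\[
\frac d{dt}\int_{\widetilde E_t}P\,dx=\frac d{dt}\int_{E_t}P(x+y(t))\,dx=-\int_{\partial\widetilde E_t}P\,\widetilde w_t\,d\cH\qquad\text{for a.e. $t$.}
\]
If $P\ge0$ on $\widetilde E_{t_1}$, the function being differentiated is nonincreasing in $[t_1,t_2]$. Hence
\[
\int_{t_1}^{t_2}\int_{\partial\widetilde E_t}P\,\widetilde w_t\,d\cH dt\le\int_{\widetilde E_{t_1}}P\,dx.
\]
By the Weierstrass theorem, the measure $\int_{t_1}^{t_2}\widetilde w_t\,\cH\res\partial\widetilde E_t\,dt$ does not exceed Lebesgue measure. Since $\widetilde w_t>0$, the measure $|DU|$ is absolutely continuous. Thus $\widetilde u\in W^{1,1}_{\rm loc}(\rn)$. Its level sets have the same perimeters as those of $u$, so $\widetilde u\in\cW$.

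Finally, $\widetilde u$ satisfies (b)--(d), by \eqref{alt}. By the proof of Theorem \ref{t:class}, it attains equality in \eqref{level} for a.e.\ $t$. Hence $\int\Phi(\nabla\widetilde u)\,dx$ equals the finite number in \eqref{lhs}, and $\widetilde u$ is an extremal.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:leg}]
The functions \eqref{legT} are extremals, by \cite[Proposition 3.7]{BCG}. They satisfy \eqref{BZ}, since $\mu(t)=a^nr((t_3-t)/a)^n$ is locally Lipschitz in $(t_1,t_2)$.

Conversely, let $u$ be an extremal satisfying \eqref{BZ}. As in the proof of Theorem \ref{t:BZ}, $\sigma>0$ a.e., and $\mu$ and all the moments of $E_t$ are locally absolutely continuous in $I$. Also $\sigma<\infty$, because $\Phi$ is finite-valued. By (1) and Lemma \ref{l:Z}(iii), the equations in (d) hold a.e.\ in $I$.

The bodies $E_t$ are nested and have continuous volume, so $t\mapsto\widehat E_t$ is continuous. For a.e.\ $t$ it takes values in $\Gamma=\{\widehat D_s:0<s<\infty\}$, hence for all $t$ it takes values in the closure of $\Gamma$. By (2), $\Gamma$ is locally compact, and therefore open in its closure. Thus $O=\{t\in I:\widehat E_t\in\Gamma\}$ is open and has full measure in $I$. By (2) again, $\sigma$ has a continuous representative in $O$, such that $\widehat E_t=\widehat D_{\sigma(t)}$.

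By (1) and Lemma \ref{l:der}, near each point of $O$ we can write $\sigma=f_P^{-1}\circ g_P$, where $g_P(t)=\int_{\widehat E_t}P\,dx$ and $f_P^{-1}$ is a $C^1$ local inverse of $f_P$. So $\sigma$ is locally absolutely continuous in $O$.

Consider a component $(t_1,t_2)$ of $O$. Since $\rho'=-r'(\sigma)$ and $\sigma'=-r(\sigma)/\rho$, the ratio $a=\rho/r(\sigma)$ is constant there. It follows that $\sigma(t)=(t_3-t)/a$ for some $t_3\ge t_2$. The equation $b'=-\beta'(\sigma)$ then gives $b=x_0+a\beta(\sigma)$ for some $x_0$. Hence
\begin{equation}\label{end}
E_t=x_0+aD_{(t_3-t)/a}\qquad\text{for $t\in(t_1,t_2)$.}
\end{equation}
If $t_1$ belonged to $I$, then $\widehat E_{t_1}=\widehat D_{(t_3-t_1)/a}\in\Gamma$ by continuity, so that $t_1\in O$, which is impossible. Thus every component of $O$ starts at $\inf I$. Therefore there is only one component, and $O=I$.

Finally, $G(v(t))=r(\sigma)-\sigma r'(\sigma)$ is positive and nonincreasing in $t$, and so is $\rho$. The finiteness of \eqref{lhs} implies that $t_1>-\infty$. Equation \eqref{end} is then equivalent to \eqref{legT}.
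\end{proof}

\end{document}
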